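# Sharp Bounds on the Spin Conductivity of Metals without Spin-Charge Separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the spin and electrical conductivities given by the exact solution of a linearized Boltzmann equation with spin-rotation symmetry. If electrons exchange spin fluctuations one at a time, the ratio of the two, in natural units, cannot exceed 3. This holds for any Fermi surface, any fluctuation spectra and any amount of drag. If a collision involves up to $n$ spin fluctuations, the best possible bound is $n^{1+o(1)}$. No bound survives once a collision can transfer charge without spin. A $T$-linear resistivity therefore excludes, at every finite order, a spin resistivity that vanishes faster than $T$. An example shows that it does not exclude one that vanishes more slowly. The bounds give a test of spin-charge separation that needs data at one temperature only.

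---

The resistivity $\rho$ of the optimally doped cuprates grows linearly with temperature over a very wide range [1]. In one class of theories, the electron breaks up into excitations that carry spin and charge separately [2,3]. In another, it keeps its quantum numbers and is scattered by soft collective modes [4,5]. Both can give $\rho\propto T$, so this law does not decide between them.

Si proposed to decide by measuring the spin resistivity $\rho_{spin}=1/\sigma_s$ [6,7]. He argued that without separation $\rho\propto T$ implies $\rho_{spin}\propto T$, and found $\rho_{spin}\propto T^{4/3}$ in the gauge theory of the $t$-$J$ model. The first statement rests on the leading-order memory function, with the collective modes in equilibrium. That approximation gives only an upper bound on each resistivity, and the bound can have the wrong temperature dependence [8]. Spin drag was later shown to separate the two resistivities even in an electron gas [9]. Spin transport in the Hubbard model has since been measured [10] and computed [11], and a critical enhancement has been predicted near an easy-plane ferromagnet [12]. To our knowledge, no general bound is known on how far $\sigma_s$ can exceed $\sigma=1/\rho$.

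Here we derive such a bound for the ratio

$$
R=\frac{\sigma_s/(g\mu_B/2)^2}{\sigma/e^2},
$$

which equals 1 for potential scattering. Suppose that in each collision one electron interacts with neutral quanta of integer spin, whose spins add up to at most $n$. We prove that $R\le\kappa_n$ at every temperature, where the optimal constants satisfy

$$
\kappa_0=1,\qquad \kappa_1=3,\qquad \kappa_2=\frac{39+16\sqrt6}{15}\approx5.21,
\tag{1}
$$

$$
2n+1\le\kappa_n\le C_\nu\, n^{1+\nu}\qquad(n\ge1,\ \text{any }\nu>0).
\tag{2}
$$

If the neutral modes stay in equilibrium, then $R\le3$ to all orders. We also treat electron-electron collisions, and identify exactly which collisions obey no bound. These are theorems about kinetic equations, whose validity we assume. As in Ref. [6], $\sigma_s$ refers to the spin current carried by the electrons.

**Without Spin-Charge Separation: Kinetic Equation.** The excitations are electrons and neutral modes. Each spin multiplet has a label $a$, which may be a momentum. It may also be a Fermi-surface point and a frequency for an electron, or a pair $(q,\omega)$ for an overdamped mode, as in the Prange-Kadanoff equation [13]. Sharp quasiparticles are therefore not required. We set $e=g\mu_B/2=1$.

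A collision $c$ has legs $i$, with $\eta_i=+1$ if incoming and $\eta_i=-1$ if outgoing. Let $\vec S_i$ be the spin of leg $i$, taken in the dual representation if the leg is outgoing. Spin-rotation symmetry says that the normalized amplitude $\Psi_c$ is a singlet:

$$
\sum_i\vec S_i\,\Psi_c=0 .
$$

Write the deviation from equilibrium as $(-\partial n/\partial\epsilon)\Phi_a$, where $\Phi_a$ is a matrix in spin space. With detailed balance, the quadratic form of the collision operator is $\int dw(c)\,\|\sum_i\tilde\Phi_i\Psi_c\|^2$. Here $dw\ge0$ is proportional to the equilibrium collision rate, and $\tilde\Phi$ is $\Phi$ on incoming legs and $-\Phi^T$ on outgoing ones.

This form is rotation invariant, so it does not mix different spherical tensor components of $\Phi$. An electric field drives only the scalar part, $\Phi_a=\phi_a$. A magnetic field gradient drives only the vector part, which by the Wigner-Eckart theorem is $\Phi_a=2x_aS^z$. The variational principle [14] then gives the exact conductivities:

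$$
\sigma=\sup_\phi\frac{J[\phi]^2}{Q[\phi]},\qquad
\sigma_s=\sup_x\frac{J[x]^2}{Q_s[x]},\qquad
J[x]=2\int d\mu_a\,v_ax_a ,
\tag{3}
$$

$$
Q[\phi]=\int dw\,\Big(\sum_i\eta_i\phi_i\Big)^2,\qquad
Q_s[x]=\frac43\int dw\,\|\vec O\,\Psi_c\|^2,\qquad
\vec O=\sum_ix_i\vec S_i .
\tag{4}
$$

The integral in $J$ runs over electron states, $d\mu$ includes the factor $-\partial f/\partial\epsilon$, and $v$ is the velocity along the field. The norm of a vector operator is summed over its three components. Varying $\phi$ and $x$ on the neutral modes includes drag, which for overdamped modes is the Aslamazov-Larkin part of the collision integral. Modes held in equilibrium have $\phi=x=0$.

For each collision define

$$
\kappa_c=\sup_x\ \frac{\big(\sum_{i\,\in\,\text{electrons}}\eta_ix_i\big)^2}{\tfrac43\|\vec O\,\Psi_c\|^2}.
\tag{5}
$$

Given $x$, use the trial function $\phi=x$ on electrons and $\phi=0$ on neutral modes. Then $J[\phi]=J[x]$ and $Q[\phi]\le\bar\kappa\,Q_s[x]$, where $\bar\kappa$ is the average of $\kappa_c$ weighted by each collision's share of $Q_s[x]$. Taking $x$ to be the solution of the spin problem, or a maximizing sequence, gives

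$$
R\le\bar\kappa\le\sup_c\kappa_c .
\tag{6}
$$

Thus collisions that contribute little to the dissipation have correspondingly little weight in the bound.

Now let a collision have one incoming electron $a$ and one outgoing electron $b$. For such collisions Eq. (6) cannot be improved. Take two electron states with velocities $\pm v$. Let the transitions $+\to-$ and $-\to+$ emit the same neutral quanta, at the same rate and with the same spin tensor, its first slot always belonging to the state $+$. Then

$$
Q\propto(\phi_+-\phi_--\psi)^2+(\phi_--\phi_+-\psi)^2,
$$

where $\psi$ is the sum of the neutral deviations. The optimum has $\psi=0$, and Eqs. (3)–(5) give $R=\kappa_c$.

The optimal constant $\kappa_n$ is therefore the supremum of $\kappa_c$ over such collisions, with integer neutral spins $s_j$ and $\sum_js_j\le n$. A spin $s$ embeds in $s$ spins 1 that share one value of $x$. So we may take every spinful neutral leg to be a triplet.

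**Without Spin-Charge Separation: Low Orders.** Adding a constant to all the $x_i$ does not change $\vec O\,\Psi_c$. Suppose that all spinful neutral legs share one value $y$, and let $\tau\in[0,1]$ be the weight of $\Psi_c$ in the triplet state of legs $a$ and $b$. Using $\langle\vec S_a\cdot\vec S_b\rangle=\tau-\frac34$, we find

$$
\frac43\|\vec O\,\Psi_c\|^2=\Big(1-\frac{2\tau}3\Big)(x_a-x_b)^2+\frac{2\tau}3\,(x_a+x_b-2y)^2 .
\tag{7}
$$

Charge fluctuations alone have $\tau=0$, so $\kappa_0=1$. A single spin fluctuation has $\tau=1$, so $\kappa_1=3$. Modes in equilibrium all have $y=0$, so in that case $R\le3$ however many of them take part.

The value $R=3$ is reached by static spin fluctuations at $(\pi,\pi)$ on a perfectly nested Fermi surface. It reflects the familiar fact that an isotropic process reverses a spin $\frac12$ with probability at most $\frac23$ [15]. A factor $\frac13$ is also visible in Eq. (3) of Ref. [6]. There it relates two upper bounds on resistivities, which implies no inequality between the resistivities themselves.

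With drag and two triplets, the bound 3 fails. Put $x_a=-x_b=\frac12$ and $x_{1,2}=z\pm y$. There are two singlets, in which the pairs $(ab)$ and $(12)$ are both singlets or both triplets. In this basis $\|\vec O\,\Psi\|^2$ is the quadratic form of

$$
\begin{pmatrix}\frac34+8y^2&\sqrt8\,y\\[2pt] \sqrt8\,y&\frac14+6y^2+2z^2\end{pmatrix}.
$$

The lower eigenvalue is smallest at $z=0$, where it equals $\frac12+7y^2-[(\frac14+y^2)^2+8y^2]^{1/2}$. Its minimum is $12\sqrt6-\frac{117}4$, reached at $y^2=(7\sqrt6-17)/4$. Inserting this in Eq. (5) completes Eq. (1).

**Without Spin-Charge Separation: All Orders.** For the lower bound in Eq. (2), let the electron emit $n$ triplets in succession. The amplitude is a product of $n$ Pauli matrices, which is the valence-bond state of Affleck, Kennedy, Lieb and Tasaki [16]. Each partial sum $\vec B_l=\vec S_a+\vec S_1+\dots+\vec S_l$, $0\le l\le n$, has spin $\frac12$. Since $\vec B_{l-1}\cdot\vec B_l=-\frac14$, repeated use of the projection theorem gives

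$$
\langle\vec B_l\cdot\vec B_m\rangle=\tfrac34\big(-\tfrac13\big)^{|l-m|}.
$$

On this state $\vec O=\sum_l\Delta_l\vec B_l$, where the $\Delta_l$ are the differences of successive $x$'s and $\sum_l\Delta_l=x_a-x_b$. Choose $\Delta=(\frac32,2,\dots,2,\frac32)$. Then $\sum_m(-\frac13)^{|l-m|}\Delta_m=1$ for every $l$, so

$$
\tfrac43\|\vec O\,\Psi\|^2=x_a-x_b=2n+1 .
$$

Hence $\kappa_n\ge2n+1$.

The upper bound takes four steps.

*(i) Reduction to a twist.* Consider $n$ spins 1 with angles $\vartheta_j\in[0,2\pi)$. For a unit vector $\vec e$, define

$$
U_{\vec e}=-\exp\Big(i\sum_j\vartheta_j\,\vec e\cdot\vec S_j\Big).
$$

Up to its sign, this is the Lieb-Schultz-Mattis twist, whose expectation value is a known order parameter for valence-bond states [17]. Its average $\bar U$ over $\vec e$ is Hermitian and rotation invariant. Let $\lambda$ be the largest eigenvalue of $\bar U$, and let $\gamma_n$ be the infimum of $1-\lambda$ over the angles. Then $\gamma_0=2$. Also $\gamma_n$ is nonincreasing, since a spin with $\vartheta=0$ can always be added.

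In Eq. (5), shift and scale $x$ so that $x_a=1$ and $x_b=0$. The electron legs contribute $-1$ to $e^{2\pi iO^z}$, so $e^{2\pi iO^z}=U_{\hat z}$ with $\vartheta_j=2\pi x_j$ modulo $2\pi$. In a singlet, $\langle U_{\hat z}\rangle=\langle\bar U\rangle\le1-\gamma_n$. The inequality $1-\cos u\le u^2/2$ then gives $\gamma_n\le\frac{2\pi^2}3\|\vec O\,\Psi\|^2$, that is,

$$
\kappa_n\le\frac{\pi^2}{2\gamma_n}.
\tag{8}
$$

*(ii) Smooth rotations are short products of twists.* Fix $n\ge1$ and the angles. Call a continuous map $g:[0,2\pi]\to SU(2)$ a *path* if $g(0)=1$ and $g(2\pi)=\pm1$. Put

$$
\mathcal D(g)=\pm\bigotimes_jD^{(1)}\big(g(\vartheta_j)\big),
$$

where the sign is that of $g(2\pi)$ and $D^{(1)}$ is the spin-1 representation. This is a unitary representation of paths under pointwise multiplication. The twist $t_{\vec e}(\vartheta)=\exp(i\vartheta\,\vec e\cdot\vec\sigma/2)$, with $\vec\sigma$ the Pauli matrices, is represented by $U_{\vec e}$.

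In this step and the next, $\langle\cdot\rangle$ is the normalized trace over the top eigenspace of $\bar U$. Define $d(g)^2=\langle(\mathcal D(g)-1)^\dagger(\mathcal D(g)-1)\rangle$. Then $d(gh)\le d(g)+d(h)$. By rotation invariance, every twist has the same value

$$
d(t_{\vec e})=\delta,\qquad\delta^2=2(1-\lambda).
$$

Fix an integer $k\ge1$, and let $M\ge1$. Let $g$ be a path of rotations about one fixed axis, by an angle $\xi(\vartheta)$ that is constant near both ends and satisfies $|\xi^{(r)}|\le C_rM^r$ for $1\le r\le k$. We claim that

$$
d(g)\le L\delta+\tfrac1{10}\qquad\text{for some }L\le C'_k\,M\,n^{2/k}.
\tag{9}
$$

The proof borrows the method of quantum signal processing [18]. It uses Haah's theorem, which states the following. An $SU(2)$-valued Laurent polynomial in $z=e^{i\vartheta/2}$, of degree $L$ and with all exponents of the parity of $L$, is its value at $z=1$ times a product of $L$ twists.

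Take the axis to be $\hat z$. The function $u=e^{i\xi/2}$ extends smoothly with $u(\vartheta+2\pi)=\pm u(\vartheta)$, so it is even or odd in $z$. Choose $L$ of that parity. Jackson's theorem gives a Laurent polynomial $A(z)$ of degree at most $L$, and of the same parity, with

$$
|A-u|\le\zeta=C''_k(M/L)^k .
$$

After dividing $A$ by $1+\zeta$, we have $|A|\le1$ and $|A-u|\le2\zeta$. The Fejér-Riesz theorem gives $B(z)$, with the same degree bound and parity, such that $|B|^2=1-|A|^2\le4\zeta$.

For $\zeta\le1$, the $SU(2)$ matrix with first row $(A,B)$ lies within $3\sqrt\zeta$ of $g$. Multiply it on the left by the inverse of its value at $\vartheta=0$. The result is a path $\tilde g$ within $6\sqrt\zeta$ of $g$, with the same end point. By Haah's theorem, $d(\tilde g)\le L\delta$.

Since spin 1 is contained in the product of two spins $\frac12$, we have $\|\mathcal D(g)-\mathcal D(\tilde g)\|\le12n\sqrt\zeta$. Choosing $L$ so that $\zeta\le(120n)^{-2}$ proves Eq. (9).

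*(iii) Many independent twists.* Cut $[0,2\pi)$ into $M$ equal arcs. At least $M/2$ of them contain no more than $m=\lfloor2n/M\rfloor$ of the angles. On each such arc $l$, let $f_l$ rise from $0$ to $2\pi$ within the middle half of the arc, following one fixed smooth profile. Independently for each of these arcs, set $g_l=1$ with probability $\frac12$. Otherwise set $g_l=\exp(if_l\,\vec e_l\cdot\vec\sigma/2)$ with a uniformly random axis $\vec e_l$.

In the second case $\mathcal D(g_l)$ acts only on the spins in arc $l$, and it is a twist operator $U_{\vec e_l}$ for those spins. The average of $\mathcal D(g_l)$ is therefore $(1+\bar U_l)/2$, whose spectrum lies in $[0,1-\gamma_m/2]$. Different arcs involve different spins, so for $g=\prod_lg_l$,

$$
\mathbb E\,\langle\mathcal D(g)\rangle\le(1-\gamma_m/2)^{M/2}\le e^{-M\gamma_m/4}.
$$

If $M\gamma_m\ge3$, this is less than $\frac12$. Since $d^2=2-2\,\mathrm{Re}\langle\mathcal D\rangle$, some realization then has $d(g)\ge1$.

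That realization can be written as

$$
g=h\,e^{i\xi_0\sigma^z/2}\,h^{-1},\qquad h=e^{i\xi_1\sigma^z/2}\,e^{i\xi_2\sigma^y/2}.
$$

Here $\xi_0$ is the sum of the $f_l$ that were used. The functions $\xi_1$ and $\xi_2$ equal the azimuthal and polar angles that rotate $\hat z$ into $\vec e_l$ on the middle half of arc $l$, and they go smoothly to zero near its ends. Outside the middle halves the central factor is $\pm1$, so $h$ cancels there.

Thus $g$ is a product of five paths that satisfy Eq. (9), and $1\le5L\delta+\frac12$. This bounds $1-\lambda$ from below for every choice of angles:

$$
\gamma_n\ge c_k\,M^{-2}\,n^{-4/k}\qquad\text{whenever}\qquad M\,\gamma_{\lfloor2n/M\rfloor}\ge3 .
\tag{10}
$$

*(iv) Iteration.* Call $\alpha>0$ *admissible* if $\gamma_n\ge c\,(n+1)^{-\alpha}$ for all $n$ and some $c>0$. Taking $M=2n+2$ in Eq. (10), and using $\gamma_0=2$, shows that $2+4/k$ is admissible.

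Given an admissible $\alpha$, take $M=\lceil Kn^{\alpha/(1+\alpha)}\rceil$ with $K\ge1$. Then $m+1\le3n^{1/(1+\alpha)}$, so $M\gamma_m\ge3^{-\alpha}cK$. This exceeds 3 for large $K$. By Eq. (10), $2\alpha/(1+\alpha)+4/k$ is then admissible for every $k$.

The infimum $\alpha_*$ of the admissible exponents therefore obeys $\alpha_*\le2\alpha_*/(1+\alpha_*)$, which forces $\alpha_*\le1$. With Eq. (8), this proves Eq. (2).

**Without Spin-Charge Separation: Electron-Electron Collisions.** The emission and reabsorption of a collective mode is covered above as two successive collisions. We now allow a general two-body amplitude, including exchange interference. Up to a multiple of the total spin,

$$
\vec O=u(\vec S_1-\vec S_2)+u'(\vec S_3-\vec S_4)+z(\vec S_1+\vec S_2),\qquad 2z=x_1+x_2-x_3-x_4 .
$$

On a singlet the last term is orthogonal to the other two, because $\vec S_1^{\,2}=\vec S_2^{\,2}$ and $\vec S_3^{\,2}=\vec S_4^{\,2}$. Its squared norm is $2\tau z^2$, where $\tau$ is now the triplet fraction of the incoming pair. Hence $\kappa_c=3/(2\tau)$. A Fermi liquid in which every collision has $\tau\ge\tau_{min}$ has

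$$
R\le\frac3{2\tau_{min}} .
$$

This says nothing about the Hubbard interaction, for which $\tau=0$. However, consider any spin-independent interaction $V(q,\omega)$ in one band, treated in the Born approximation. Collisions of parallel spins contribute equally to $Q[x]$ and $Q_s[x]$. For antiparallel spins we use the factorization familiar from Coulomb drag [19].

On the energy shell, $f_1f_2(1-f_3)(1-f_4)=F_1F_2F_3F_4$ with $F=\sqrt{f(1-f)}$. Define

$$
P(q,\omega)=\sum_kF_kF_{k+q}\,(x_{k+q}-x_k)\,\delta(\epsilon_{k+q}-\epsilon_k-\omega).
$$

Shifting $k$ shows that $P(-q,-\omega)=-P(q,\omega)$. Up to a positive factor,

$$
Q[x]-Q_s[x]\propto\sum_q\int d\omega\,|V|^2\,P(q,\omega)P(-q,-\omega)\le0 .
$$

Therefore $R\le1$ at any filling and temperature, with Umklapp processes included. This extends the sign of spin drag [9] to the exact solution on a lattice.

**Without Spin-Charge Separation: Temperature Dependence.** Equations (1) and (2) show that $\rho\propto T$ implies $\rho_{spin}\ge\text{const}\times T$ at any finite order. The reverse inequality needs a further condition.

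Take the modes to be in equilibrium, and assume inversion symmetry $a\to\bar a$. Let $W=W_0+W_1$ be the symmetric rate for scattering by charge and spin fluctuations. By Eq. (7),

$$
Q=\iint W\,(\phi_a-\phi_b)^2,\qquad
Q_s=\iint\Big[\big(W_0+\tfrac13W_1\big)(x_a-x_b)^2+\tfrac23W_1\,(x_a+x_b)^2\Big],
$$

with the measure $d\mu_a\,d\mu_b$. Let $\Gamma$, $\Gamma_0$, $\Gamma_1$ and $\Gamma_*$ be the integrals over $b$ of $W$, $W_0$, $W_1$ and $\min\{W(a,b),W(a,\bar b)\}$, respectively. Then

$$
\tfrac43\int d\mu\,\Gamma_1x^2\le Q_s\le4\int d\mu\,\Gamma x^2 .
$$

For odd $\phi$, which suffices in Eq. (3), we also have $Q\ge2\int d\mu\,\Gamma_*\phi^2$. Writing $\sigma[\Gamma]=2\int d\mu\,v^2/\Gamma$, we obtain

$$
\tfrac12\,\sigma[\Gamma]\le\sigma_s\le\tfrac32\,\sigma[\Gamma_1],\qquad\sigma\le\sigma[\Gamma_*].
\tag{11}
$$

Thus $\sigma[\Gamma]/(2\sigma[\Gamma_*])\le R\le3$. Si's conclusion holds for the exact solution whenever $\sigma[\Gamma]$ and $\sigma[\Gamma_*]$ are comparable. This is the case, for example, if the spectra vary by a bounded factor across the zone.

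It is not enough that the spin fluctuations peak at a nonzero wavevector. Take two equal circular pockets centered at $(\pi,0)$ and $(0,\pi)$. Couple them to momentum-independent marginal charge fluctuations [4], for which $\Gamma_0\asymp T+|\epsilon|$. Here $\asymp$ means bounded above and below by constant multiples. Add antiferromagnetic fluctuations of the mean-field form [5], in suitable units:

$$
\mathrm{Im}\chi_{sf}\big((\pi,\pi)+q,\omega\big)=\frac{\omega}{(T+q^2)^2+\omega^2}.
$$

The integral of this spectrum along the Fermi surface is $\asymp\omega/(T+|\omega|)^{3/2}$. Integrating over $\omega$ with the thermal factor $n_b(\omega)+f(\omega+\epsilon)$ gives $\Gamma_1\asymp(T+|\epsilon|)^{1/2}$. By Eq. (11), $\sigma_s\asymp T^{-1/2}$ as $T\to0$.

The wavevector $(\pi,\pi)$ joins points of equal velocity, so the trial function $\phi=v$ inserts a factor $O(q^2)$. The Fermi-surface integral becomes $O(|\omega|/(T+|\omega|)^{1/2})$, and $Q[v]=O(T)+O(T^{3/2})$. This gives $\sigma\ge\text{const}/T$. On the other hand, $\Gamma_*\ge\Gamma_0$ gives $\sigma\le\text{const}/T$. Hence

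$$
\rho\asymp T,\qquad\rho_{spin}\asymp T^{1/2},
$$

with no spin-charge separation. This model has two Fermi sheets and is not meant to describe a cuprate. It shows that a nonlinear $\rho_{spin}$ is not by itself evidence of separation.

**Spin-Charge Separated States: A Kinetic Criterion.** Now allow any number of electron legs, and neutral legs of any spin. For a subset $A$ of the legs, let $\vec S_A$ be its total spin, and let $N_A$ be its number of incoming minus outgoing electrons. Define

$$
p_c=\min_{A:\,N_A\ne0}\frac{\langle\vec S_A^{\,2}\rangle}{|N_A|},\qquad
\ell_c=\sum_{i<j}\big(s_i+\tfrac12\big)\big(s_j+\tfrac12\big),
$$

where the sum runs over spinful legs. We show that

$$
\frac3{4p_c}\le\kappa_c\le\frac{3\,\ell_c^2}{4\,p_c^2}.
\tag{12}
$$

So $\kappa_c$ is infinite exactly when some charged subset of the legs is a spin singlet.

The lower bound follows by taking $x=1$ on the minimizing subset and $x=0$ elsewhere. For the upper bound, order the spinful legs by increasing $x_i$, and let $A(t)$ contain those with $x_i>t$. Introduce $\vec\Lambda=\sum_{i<j}\vec S_i\times\vec S_j$, the Yangian generator of a spin chain [20]. The spin commutation relations and the singlet condition give

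$$
\sum_\beta\big\langle[O^\beta,\Lambda^\beta]\big\rangle
=-2i\sum_{i<j}(x_j-x_i)\,\langle\vec S_i\cdot\vec S_j\rangle
=2i\int dt\,\big\langle\vec S_{A(t)}^{\,2}\big\rangle .
$$

Next,

$$
|\vec S_i\times\vec S_j|^2=\vec S_i^{\,2}\vec S_j^{\,2}-(\vec S_i\cdot\vec S_j)^2-\vec S_i\cdot\vec S_j\le\big(s_i+\tfrac12\big)^2\big(s_j+\tfrac12\big)^2,
$$

so $\|\vec\Lambda\Psi_c\|\le\ell_c$. The Cauchy-Schwarz inequality then yields

$$
p_c\Big|\int dt\,N_{A(t)}\Big|\le\int dt\,\big\langle\vec S_{A(t)}^{\,2}\big\rangle\le\ell_c\,\|\vec O\,\Psi_c\| .
$$

By charge conservation, $\int dt\,N_{A(t)}$ is the sum in the numerator of Eq. (5). This proves Eq. (12).

With one electron line and integer neutral spins, every charged subset has half-integer spin. Then $p_c\ge\frac34$, and we obtain the explicit bound $\kappa_c\le\frac43\ell_c^2$ at any order. Two neutral spin-$\frac12$ quanta destroy this bound. If each forms a singlet with one electron leg, then $p_c=0$, and the two-state model above has finite $\sigma$ and infinite $\sigma_s$. When all neutral spins are integers, $p_c=0$ requires the transfer of an even number of electrons in a spin singlet.

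**Spin-Charge Separated States: Luttinger Liquid and Gauge Theory.** The two examples of Ref. [6] lie outside the bounds. In the Luttinger liquid, the Umklapp coupling $g_3$ transfers a singlet pair, and the spin current is relaxed only by the backscattering $g_1$. The resistivities of Refs. [6,21] give

$$
R\sim(g_3/g_1)^2\,(T/W)^{4(K_\rho-K_\sigma)},
$$

where $W$ is now the bandwidth. For $K_\rho<K_\sigma$, this grows on cooling until Umklapp scattering freezes out.

In the gauge theory, $\rho=\rho_f+\rho_b$ with $\rho_f\propto T^{4/3}$ and $\rho_b\propto T$, while $\rho_{spin}\approx\rho_f$ [3,6]. Thus

$$
R\approx1+\rho_b/\rho_f\sim T^{-1/3}.
$$

By Eq. (2), electrons scattered by integer-spin modes could imitate this law only if the number of quanta per collision grew at least as fast as $T^{-1/3+o(1)}$.

In summary, the optimal bound on $R$ is 3 for one spin fluctuation per collision and $n^{1+o(1)}$ for $n$ of them. We have not determined whether the $o(1)$ can be removed. Since $\sigma_s=\chi_sD_s$, the ratio follows from the spin susceptibility, the spin diffusion constant and the resistivity at one temperature.

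A value $R>3$ rules out every theory of the form (3) in which a single electron scatters from equilibrium modes, or from one spin fluctuation at a time. It also rules out Born scattering by spin-independent forces. Such a value points to spinons, singlet-pair transfer, many-quantum drag, a breakdown of kinetic theory, or spin carried by the collective modes themselves.

The last possibility, studied in Ref. [12], can be quantified. By Eq. (3), the square root of a conductivity is subadditive in the driving term. Hence

$$
\sqrt{\sigma_s^{tot}}\le\sqrt{\kappa_n\sigma}+\sqrt{\sigma_{coll}},
$$

where $\sigma_{coll}$ is the spin conductivity obtained by driving the neutral modes alone. In such a theory, any excess over $\kappa_n\sigma$ sets a lower limit on the spin transport by neutral excitations.
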